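# A local Torelli theorem for the Deligne–Hitchin moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Deligne–Hitchin moduli space of a curve of genus at least three is known to determine the curve up to complex conjugation. We prove that the formal neighbourhood of one general twistor line already does so, as does any nonempty open subset of the Hitchin moduli space viewed only as a Riemannian manifold. These results hold in every genus $g\ge2$, for every semisimple group and every topological type, and they also recover the Lie algebra. We obtain the global Torelli theorem in the same generality.

## 1. Introduction

Let $X$ be a compact connected Riemann surface of genus $g\ge2$, with conjugate surface $\overline X$. Let $G\neq1$ be a connected semisimple complex group with Lie algebra $\mathfrak g$, and let $d\in\pi_1(G)$.

Write $M=M(X,G,d)$ for the moduli space of $G$-Higgs bundles of topological type $d$. Let $M^\circ\subset M$ be the locus of stable Higgs bundles whose automorphism group is the centre of $G$. It carries Hitchin's hyperkähler metric. Its twistor space $Z^\circ$ is a dense open subset of the Deligne–Hitchin space $\mathcal M_{\rm DH}=\mathcal M_{\rm DH}^d(X,G)$, and each $m\in M^\circ$ gives a twistor line $L_m\subset Z^\circ$.

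Primes refer to a second triple $(X',G',d')$ of the same kind. We do not assume $g'=g$.

### Previous results

Biswas, Gómez, Hoffmann and Logares [BGHL] proved that $\mathcal M_{\rm DH}$ determines $\{X,\overline X\}$ when $G=\mathrm{SL}_r$, $g\geq3$ and $(g,r)\ne(3,2)$. The strongest extension known to me is due to Biswas, Gómez and Hoffmann [BGH, Theorem 5.3]: for arbitrary semisimple $G,G'$ and $g,g'\ge3$, a biholomorphism $\mathcal M_{\rm DH}\cong\mathcal M'_{\rm DH}$ forces $X'\cong X$ or $X'\cong\overline X$. That theorem does not compare the groups.

There is a parabolic version [AG]. Baraglia [Ba] determined the isometry groups of the $\mathrm{SL}_r$ Hitchin spaces of coprime degree for $g\ge3$. Fringuelli [Fr] proved a Torelli theorem for moduli of bundles with a fixed almost simple group, including genus two outside type $A_1$. All these results start from a globally defined isomorphism.

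### New results

The following three theorems have the same conclusion:
$$
X'\cong X\ \text{ or }\ X'\cong\overline X,\qquad\text{and}\qquad \mathfrak g'\cong\mathfrak g. \tag{$*$}
$$

**Theorem A (one twistor line).** *Let $m\in M^\circ$ be non-exceptional and let $m'\in M'^\circ$ be arbitrary. If the formal neighbourhoods of $L_m\subset\mathcal M_{\rm DH}$ and $L_{m'}\subset\mathcal M'_{\rm DH}$ are isomorphic, then $(*)$ holds.*

Exceptional points are defined in §3. For simple $\mathfrak g$ they form a discrete set of $\mathbb C^*$-fixed points. For any $\mathfrak g$, a point is non-exceptional if no simple component of its Higgs field is nilpotent. I do not know whether the hypothesis on $m$ can be dropped.

**Theorem B (one open set).** *If a nonempty open subset of $M^\circ$ is isometric, as a Riemannian manifold, to an open subset of $M'^\circ$, then $(*)$ holds.*

**Theorem C (the whole space).** *If $\mathcal M_{\rm DH}$ and $\mathcal M'_{\rm DH}$ are biholomorphic, then $(*)$ holds.*

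Theorem C adds genus two and the recovery of $\mathfrak g$ to [BGH]. Theorems A and B replace the global hypothesis by a local one. The ambiguity between $X$ and $\overline X$ is unavoidable. Local data cannot distinguish isogenous groups, and Theorem B fails in genus one, where the metric is flat.

The main step is Theorem 6, which extends local isometries globally although $M^\circ$ is usually incomplete. We then recover the curve from a dual variety in the Hitchin base, an idea used in [HR, BGM, Fr]. The study of vector fields along Hitchin fibres in §3 has a precursor in [Ba].

## 2. Preliminaries

### Standard facts

It is convenient to allow twisted types $d\in\pi_1(G^{\rm ad})$. Let $G_c\subset G$ be maximal compact, and let $P$ be a $G_c^{\rm ad}$-bundle of type $d$. Then $M$ is the space of solutions of Hitchin's equations on $P$, modulo sections of $P\times_{\rm Ad}G_c$. The facts below pass to this case by writing $G$ as the derived group of a reductive group with connected centre and fixing the abelianization.

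We allow any invariant inner product on $\operatorname{Lie}G_c$, so the metric may be rescaled on each simple factor. Put $n=(g-1)\dim G$.

**(F1)** The topological space $M$ underlies two irreducible normal varieties of dimension $2n$: the Higgs moduli space $M_{\rm Dol}$ and the affine character variety $M_{\rm B}$. In both, $M^\circ$ is smooth and Zariski open, with complement of codimension at least two [Fa, Li, S1, HSS].

**(F2)** The $L^2$ metric $\kappa$ on $M^\circ$ is real analytic and hyperkähler. The complex structure $I$ comes from $M_{\rm Dol}$, and $J$ comes from $M_{\rm B}$. Let $\omega_1,\omega_2,\omega_3$ be the Kähler forms of $I,J,IJ$, and put $\Omega=\omega_2+i\omega_3$. The action $\Phi\mapsto e^{it}\Phi$ on Higgs fields is generated by a Killing field $\xi$ with
$$\mathcal L_\xi\omega_1=0,\qquad \mathcal L_\xi\Omega=i\Omega.$$
The function $\|\Phi\|_{L^2}$ is proper on $M$. Replacing $(X,d)$ by $(\overline X,-d)$ keeps the metric and replaces $I$ by $-I$ [H1, S1].

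**(F3)** Let $p_1,\dots,p_r$ be basic invariant polynomials on $\mathfrak g$, of degrees $d_1\le\dots\le d_r$. The Hitchin map
$$h:M_{\rm Dol}\to B=\bigoplus_jH^0(X,K_X^{d_j})$$
is proper, surjective and $\mathbb C^*$-equivariant. Its general fibre lies in $M^\circ$, is Lagrangian, and is a torsor under an abelian variety [H2, Fa, DP].

Write the universal cover of $G$ as a product of simple groups $G_i$, and let $M_i$ be the corresponding twisted moduli spaces. Then $M$ is the quotient of $\prod M_i$ by the finite group $H^1(X,\pi_1G)$. Over $M^\circ$ the quotient map is an unramified Riemannian covering.

We also use three facts about connected real analytic Riemannian manifolds, with curvature tensor $R$. See [KN, Chapters II and VI] and [No].

**(R1)** A linear isometry of tangent spaces that matches all $\nabla^kR$ is the derivative of a local isometry. A germ of an isometry extends to normal balls by means of the exponential maps. In particular, it can be continued along any path of length at most $\ell$ if the closed ball of radius $\ell$ about its value is compact.

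**(R2)** Every connected open subset has the same restricted holonomy. Its Lie algebra is spanned by the values of the tensors $\nabla^kR$ at a point.

**(R3)** On a simply connected manifold, every germ of a Killing field extends globally.

### Topology

Let $\widetilde M^\circ$ be the universal cover of $M^\circ$. The next lemma shows that this cover is finite. It therefore extends to normal finite covers $\widetilde M_{\rm Dol}$ and $\widetilde M_{\rm B}$, the second of which is affine.

These two covers have the same underlying topological space $\widetilde M$. Indeed, in either case the points over $x\in M$ are the compatible choices of a component of the preimage of $N\cap M^\circ$, as $N$ runs over the neighbourhoods of $x$. Let $\tilde h:\widetilde M_{\rm Dol}\to B$ be the map induced by $h$.

**Lemma 1.** *The group $\pi_1(M^\circ)$ is finite. A general fibre $A$ of $\tilde h$ is connected, hence a complex torus. If $G$ is simple and simply connected, the image of*
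$$H^2(\widetilde M^\circ,\mathbb R)\to H^2(A,\mathbb R)$$
*is spanned by $[\omega_1]$, and $\widetilde M=M$ provided $(g,G)\ne(2,\mathrm{SL}_2)$.*

*Proof.* Removing a subvariety of codimension at least two from a smooth variety does not change its fundamental group. So it suffices to treat the factors $M_i$, and then $\widetilde M=\prod\widetilde M_i$.

Assume that $G$ is simple and simply connected. Let $\mathcal N$ be the moduli space of stable bundles with only central automorphisms. Then $T^*\mathcal N$ is Zariski open in $M^\circ$.

Suppose $(g,G)\ne(2,\mathrm{SL}_2)$. The complement of this locus of bundles in the stack of all bundles has codimension at least two, as does the complement of $T^*\mathcal N$ in $M$ [Fa, Theorem II.6], [BH]. The gauge group is connected and its fundamental group has rank one [AB]. Hence $\mathcal N$ and $M^\circ$ are simply connected with second Betti number one. All the assertions follow.

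Now suppose $(g,G)=(2,\mathrm{SL}_2)$. By [NR], in odd degree $\mathcal N$ is a smooth intersection of two quadrics in $\mathbb P^5$, so $M^\circ$ is simply connected. In even degree $\mathcal N$ is the complement of a Kummer quartic in $\mathbb P^3$. A general plane section of the quartic is smooth, so $\pi_1(\mathcal N)=\mathbb Z/4$ by Zariski's theorem. This group surjects onto $\pi_1(M^\circ)$.

In even degree the Hitchin section $B\to M^\circ$ lifts to $\widetilde M^\circ$. The finite part of the Stein factorization of $\tilde h$ thus has a section. Its source is irreducible, so it is an isomorphism, and $A$ is connected.

Finally, write $X$ as $y^2=f(x)$ with $\deg f=6$. In either degree, the fibre over $(x-t)\,dx^2/y^2$, for $f(t)\neq0$, is a torsor under the Prym variety of the cover $s^2=x-t$ of $X$. This Prym variety is isogenous to the Jacobian of $w^2=(x-t)f(x)$. The monodromy of this family is Zariski dense in $\mathrm{Sp}_6$ [KS, Theorem 10.1.16]. So the monodromy invariants in $H^2(A,\mathbb R)$ have dimension at most one, and they contain $[\omega_1]\ne0$. ∎

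## 3. Holonomy and local symmetries

A map or vector field is *triholomorphic* if it preserves $I$ and $J$.

**Proposition 2.**

1. *Every local triholomorphic Killing field on $M^\circ$ is zero.*
2. *The restricted holonomy group is $\prod_i\mathrm{Sp}(n_i)$, where $n_i=(g-1)\dim G_i$.*
3. *If $\mathfrak g$ is simple, every germ of a Killing field is a constant multiple of $\xi$.*
4. *Every global triholomorphic vector field on $M^\circ$ is zero.*

*Proof.* (1) Extend the field $v$ to $\widetilde M^\circ$ by (R3). Since this manifold is simply connected, $\iota_v\Omega=du$ and $\iota_v\omega_1=du_1$, with $u$ holomorphic for $I$ and $u_1$ real.

The function $u$ is constant on a general fibre $A$. Since $A$ is Lagrangian, $v$ is tangent to $A$. It then vanishes at a maximum of $u_1|_A$, because $\omega_1|_A$ is nondegenerate. A holomorphic vector field on a torus that has a zero vanishes identically. Thus $v=0$.

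(2) We may assume that $G$ is simple and simply connected. By (1), $\widetilde M^\circ$ has no nonzero parallel vector field. By de Rham's local decomposition theorem, its tangent bundle is a sum $T_1\oplus\dots\oplus T_k$ of pairwise inequivalent irreducible holonomy representations. Each summand is preserved by $I$, by $J$ and by the flow of $\xi$. Let $\pi_j$ be the projection onto $T_j$.

The parallel holomorphic form $\Omega_j=\Omega(\pi_j\cdot,\cdot)$ satisfies $\mathcal L_\xi\Omega_j=i\Omega_j$. It is therefore exact, and so vanishes on the compact Kähler manifold $A$. Since $A$ is Lagrangian, this gives $\pi_j(TA)\subset TA$. Hence
$$TA=\bigoplus_j(TA\cap T_j),$$
and $TA\cap T_j$ is Lagrangian in $T_j$.

Suppose $k\ge2$. Each closed form $\eta_j=\omega_1(\pi_j\cdot,\cdot)$ then satisfies $(\eta_j|_A)^n=0$. By Lemma 1, $[\eta_j|_A]$ is a multiple of the Kähler class, so it is zero. This contradicts $\sum\eta_j=\omega_1$.

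Thus the holonomy is irreducible. The metric is Ricci-flat and not flat, so it is not locally symmetric. In Berger's list [Be, Chapter 10], the only possibility contained in $\mathrm{Sp}(n)$ is $\mathrm{Sp}(n)$ itself.

(3) Extend the Killing field $v$ to $\widetilde M^\circ$. By (2), the parallel two-forms are spanned by $\omega_1,\omega_2,\omega_3$. On this space $\mathcal L_v$ is skew-symmetric, and its image consists of exact forms. Restricting to $A$ shows that the image lies in $\langle\omega_2,\omega_3\rangle$. So $\mathcal L_v$ acts as a multiple of $\mathcal L_\xi$. Now apply (1).

(4) Such a field $v$ preserves the Levi-Civita connection, which is the unique torsion-free connection preserving $I$ and $J$ (Obata's theorem). So $\mathcal L_v\kappa$ is parallel. By (2) it equals $\sum c_i\kappa_i$, where the $\kappa_i$ are the metrics of the factors and the $c_i$ are constants. Restricting the exact form $\mathcal L_v\omega_1$ to the factors of $A=\prod A_i$ gives $c_i=0$. Now apply (1). ∎

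For a quaternionic orthonormal frame $e$ of $M^\circ$, let $\Gamma_e$ be the set of such frames in which all $\nabla^kR$ have the same components as in $e$. By (R1), these are the images of $e$ under germs of triholomorphic isometries.

**Lemma 3.** *The set $\Gamma_e$ is closed and discrete in the frame bundle. For $x\in M^\circ$ and sufficiently small $\rho$, there is a finite group $\Lambda$ of triholomorphic isometries of the ball $D(x,\rho)$, fixing $x$, that induces every germ of a triholomorphic isometry between points of this ball.*

*Proof.* The set $\Gamma_e$ is closed and real analytic. If it were not discrete, it would contain a nonconstant analytic arc. Differentiating the corresponding family of local isometries would contradict Proposition 2(1).

So $\Gamma_e$ is finite over a compact neighbourhood of $x$. Take $e$ at $x$. It follows that the triholomorphic isometry germs at $x$ that move $x$ by a sufficiently small distance all fix $x$, and that they form a finite group $\Lambda$. For small $\rho$, any such germ between points of $D(x,\rho)$ extends over that ball by (R1) and moves $x$ by less than $2\rho$. So it belongs to $\Lambda$. ∎

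**Definition.** For simple $\mathfrak g$, a point $m\in M^\circ$ is *exceptional* if
$$\gcd\{k+2:\ k\ge0,\ (\nabla^kR)_m\ne0\}>1.$$
The set is nonempty by (R2). For general $\mathfrak g$, a point is exceptional if some component of a lift to $\prod M_i^\circ$ is exceptional.

**Lemma 4.** *For simple $\mathfrak g$, the exceptional points form a closed discrete subset of $M^\circ$ and are fixed by $\mathbb C^*$. In particular, their Higgs fields are nilpotent.*

*Proof.* For $q\ge2$, let $\Sigma_q$ be the closed analytic set on which $\nabla^kR=0$ whenever $q\nmid k+2$. The exceptional set is $\bigcup_q\Sigma_q$. This union is locally finite, because near any point some $\nabla^kR$ is nowhere zero.

Along an arc in $\Sigma_q$, every $\nabla^kR$ is parallel. Indeed, it vanishes there if $q\nmid k+2$, and $\nabla^{k+1}R$ vanishes there if $q\mid k+2$. A parallel frame along a nonconstant arc would therefore contradict Lemma 3. So each $\Sigma_q$ is discrete.

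The circle preserves the exceptional set, hence fixes it pointwise. So does its complexification $\mathbb C^*$. ∎

## 4. Local isometries extend

We first need some control of the metric near the singularities.

**Lemma 5.**

1. *There is a continuous distance function $\delta$ on $M$, bounded above on $M^\circ$ by the Riemannian distance, whose closed bounded sets are compact.*
2. *Given $x\in M$ and $\varepsilon>0$, there is a connected open neighbourhood $N$ of $x$ such that any two points of $N\cap M^\circ$ are joined in $M^\circ$ by a path of length less than $\varepsilon$.*

*Proof.* (1) Take the $L^2$ distance between gauge orbits. It separates orbits by the usual compactness argument for unitary gauge transformations [DK, §4.2]. Horizontal lifts of paths give the upper bound. The last assertion holds because the proper function $\|\Phi\|_{L^2}$ is Lipschitz for $\delta$.

(2) Fix a solution representing $x$. In Sobolev completions, Hitchin's equations together with the Coulomb gauge condition form a quadratic map with Fredholm derivative. By the analytic implicit function theorem, the nearby zeros are parametrized by a real analytic subset $S\ni0$ of a finite-dimensional ball. The parametrization is the restriction of an analytic map on that ball. We shrink the ball so that everything is defined near its closure.

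Let $q:S\to M$ be the resulting map. By the slice theorem, $q(S\cap\{|s|<t\})$ is a neighbourhood of $x$ for each $t>0$. Monodromy depends analytically on the connection, so $S^\circ=q^{-1}(M^\circ)$ is a bounded subanalytic set.

By Kurdyka's theorem [Ku], a bounded subanalytic set is a finite union of pieces in each of which any two points $s,s'$ are joined by an arc of length at most $C|s-s'|$. Let $S_1,\dots,S_k$ be such pieces for $S^\circ$. Since $\kappa$ is the quotient $L^2$ metric, $q$ increases lengths of arcs in $S^\circ$ by at most a constant factor. So each set $q(S_j\cap\{|s|<t\})$ has Riemannian diameter at most $C't$, with $C'$ independent of $t$.

Choose a connected open neighbourhood $N\subset q(S\cap\{|s|<t\})$ of $x$. By normality, $N\cap M^\circ$ is connected. It is covered by $k$ sets of diameter at most $C't$, so its diameter is at most $kC't$. Take $t$ small. ∎

**Theorem 6.** *Let $G,G'$ be simple and simply connected, and let $f$ be a germ of an isometry from $M^\circ$ to $M'^\circ$. After possibly replacing $(X',d')$ by $(\overline{X'},-d')$, the germ lifts and extends to a biholomorphism*
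$$\widetilde M_{\rm Dol}\to\widetilde M'_{\rm Dol}$$
*carrying $\xi$ to $\xi'$.*

*Proof.* **Step 1: normalization.** By Proposition 2, $f$ matches the spheres of parallel complex structures and the lines of local Killing fields. Only $\pm I$ are fixed by $\xi$, so $f_*I=\pm I'$. After conjugating $X'$ if necessary and composing with the circle action, we may assume that $f$ is triholomorphic. Then $f_*\xi-\xi'$ is a triholomorphic Killing field, so it is zero.

Until the last paragraph of the proof we use the complex structures $J,J'$. Let $W$ be the component containing $f$ of the étalé space of germs of holomorphic maps $M^\circ\to M'_{\rm B}$. It comes with a local biholomorphism $p:W\to M^\circ$ and an evaluation map $F:W\to M'_{\rm B}$. Give $W$ the metric $p^*\kappa$.

The set $W^\circ=F^{-1}(M'^\circ)$ is the complement of a proper analytic subset, so it is connected. By analyticity, $F$ is a triholomorphic local isometry on $W^\circ$. Paths in $W$ can be approximated by paths in $W^\circ$ of nearly the same length. Hence $F:W\to(M',\delta')$ is 1-Lipschitz.

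We will show that $p$ is a covering. Let $\gamma:[0,1]\to M^\circ$ be a smooth path with a lift $\hat\gamma$ over $[0,1)$. It suffices to extend the lift to $t=1$. Put $x=\gamma(1)$. By Lemma 5(1), $F(\hat\gamma(t))$ converges to a point $x'\in M'$, which may be singular.

**Step 2: a finite cover near $x'$.** Choose $\rho$ and $\Lambda$ as in Lemma 3, with $D(x,\rho)$ relatively compact in a holomorphic chart. Put $\varepsilon=\rho/3$. Choose $N\ni x'$ as in Lemma 5(2), and put $N^\circ=N\cap M'^\circ$. Let $O$ be the component of
$$p^{-1}(D(x,\varepsilon))\cap F^{-1}(N)$$
containing the tail of $\hat\gamma$.

Let $Y^\circ$ be the space of germs of triholomorphic isometries from points of $N^\circ$ to points of $D(x,\rho)$. Inverting germs defines a holomorphic map
$$s:O\cap W^\circ\to Y^\circ .$$
A germ in the image of $s$ has its value in $D(x,\varepsilon)$. By (R1) it can be continued along every path in $M'^\circ$ of length less than $\varepsilon$, and its values stay in $D(x,2\varepsilon)$. By the choice of $N$, the projection $Y^\circ\to N^\circ$ is therefore surjective. By Lemma 3, $\Lambda$ acts simply transitively on its fibres. So it is a finite unramified covering.

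By the Grauert–Remmert extension theorem [GR], it extends to a finite map $\nu:Y\to N$ with $Y$ normal. The complement of $Y^\circ$ in $Y$ has codimension at least two.

**Step 3: this cover is smooth.** Evaluation of germs is a local biholomorphism
$$\varphi:Y^\circ\to D(x,\rho)\subset\mathbb C^{2n}.$$
By normality, $\varphi$ extends to $Y$, and so do the vector fields $v_j=\varphi^*(\partial/\partial z_j)$. The identities $v_j(\varphi_k)=\delta_{jk}$ persist on $Y$.

A reduced complex space of dimension $2n$ with $2n$ pointwise independent holomorphic vector fields is smooth [Ro]. Thus $Y$ is smooth, and $\varphi$ is everywhere a local biholomorphism.

Since $\nu$ is finite, $s$ extends to $O$ by Riemann's extension theorem. It satisfies $\nu s=F$ and $\varphi s=p$. The cluster set of $s(\hat\gamma(t))$ as $t\to1$ is a nonempty connected subset of the finite set $\nu^{-1}(x')$. It is therefore a single point $y$, and $\varphi(y)=x$.

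Invert $\varphi$ near $y$. The germ $\nu\circ\varphi^{-1}$ at $x$ extends $\hat\gamma$ to $t=1$. Hence $p$ is a covering. Applied to constant paths, the same argument shows that every germ of $F$ is finite.

**Step 4: globalization.** We now have a holomorphic map $F:\widetilde M^\circ\to M'_{\rm B}$ with discrete fibres. The set $F^{-1}(M'\setminus M'^\circ)$ has codimension at least two, so its complement is simply connected. On that complement, $F$ lifts to $\widetilde M'^\circ$.

Since $\widetilde M'_{\rm B}$ is affine and $\widetilde M_{\rm B}$ is normal, Hartogs' theorem extends the lift to a holomorphic map $\widetilde M_{\rm B}\to\widetilde M'_{\rm B}$. The same construction applies to the inverse germ. By the identity theorem the two extensions are mutually inverse.

We obtain a homeomorphism $\widetilde M\to\widetilde M'$ that is a triholomorphic isometry outside a $J$-analytic subset of real codimension at least four. Such a subset of $\widetilde M^\circ$ is removable for continuous $I$-holomorphic maps. By normality, the homeomorphism is then holomorphic on all of $\widetilde M_{\rm Dol}$. The same holds for its inverse. It carries $\xi$ to $\xi'$ by the identity theorem. ∎

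## 5. Recovering the curve and the Lie algebra

Until the proof of Theorem B, the groups are simple and simply connected. The largest degree $c=d_r$ is the Coxeter number, and it occurs once. Put
$$p=p_r,\qquad V=H^0(X,K_X^c)\subset B.$$
Let $\Delta\subset B$ be the image under $\tilde h$ of the set of points at which $\widetilde M_{\rm Dol}$ is singular or $\tilde h$ is not a submersion. It is closed because $\tilde h$ is proper.

We need two facts from Lie theory, based on [Ko].

**(L1)** *If $e$ is nilpotent and $dp_e\ne0$, then $e$ is regular.*

Let $\theta=\sum a_i\alpha_i$ be the highest root, so that $\sum a_i=c-1$. Let $u$ be the neutral element of an $\mathfrak{sl}_2$-triple for $e$. After conjugation, $\alpha_i(u)\in\{0,1,2\}$. The gradient of $p$ is equivariant and homogeneous of degree $c-1$, so its value at $e$ has $\operatorname{ad}u$-weight $2(c-1)$. The largest weight is $\sum a_i\alpha_i(u)$. Hence all $\alpha_i(u)=2$, and $e$ is regular.

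**(L2)** *Let $e_0,e_1,\dots,e_r$ be suitably scaled root vectors for $\theta,-\alpha_1,\dots,-\alpha_r$, and let $\mathfrak g_1$ be their span. For $v=\sum x_ie_i$,*
$$p_j(v)=0\quad(j<r),\qquad p(v)=x_0\prod_{i\ge1}x_i^{a_i}.$$
*If $p(v)\neq0$, then $v$ is regular semisimple. If the differential of this monomial vanishes at $v$, then $dp_v=0$ on all of $\mathfrak g$.*

The first two assertions are Kostant's description of cyclic elements. For the last, put $\zeta=e^{2\pi i/c}$. Then $\mathfrak g_1$ is the $\zeta$-eigenspace of an inner automorphism of order $c$. Invariance and homogeneity of $p$ show that $dp_v$ kills all the other eigenspaces.

**Lemma 7.** *Let $a\in V$ have a simple zero. If all its zeros are simple, then $a\notin\Delta$. If it also has a zero of order exactly two, then $a\in\Delta$.*

*Proof.* We work with $G^{\rm ad}$-Higgs bundles $(\mathcal P,\Phi)$ whose invariants are $a$. At a simple zero $x_0$ of $a$, the chain rule gives $dp_{\Phi(x_0)}\ne0$. So $\Phi(x_0)$ is regular nilpotent by (L1).

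There is no $\Phi$-invariant reduction to a proper parabolic subgroup. Otherwise, near $x_0$ the Levi component of $\Phi$ would have the same invariants, and so would also be regular nilpotent at $x_0$. But a regular nilpotent element commutes with no nonzero semisimple element, so it lies in no proper Levi subalgebra.

Thus $(\mathcal P,\Phi)$ is stable, and its automorphism group is finite. The centralizer of a regular nilpotent element in $G^{\rm ad}$ is unipotent. So every automorphism is trivial at $x_0$ and, having finite order, is trivial everywhere. Therefore $h^{-1}(a)\subset M^\circ$, where $\widetilde M\to M$ is unramified.

*Suppose all zeros are simple.* By (L1) and (L2), $\Phi$ is everywhere regular. By Kostant's differential criterion for regularity, $(dp_j)_j$ identifies the cokernel of the complex
$$C^\bullet=[\operatorname{ad}\mathcal P\xrightarrow{\operatorname{ad}\Phi}\operatorname{ad}\mathcal P\otimes K_X]$$
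with $\bigoplus K_X^{d_j}$. The differential of $h$ is the natural map $\mathbb H^1(C^\bullet)\to H^0(\operatorname{coker})$. It is onto because $H^2(X,\ker)=0$. Hence $a\notin\Delta$.

*Suppose $x$ is a double zero.* The formula $\Phi=ae_0+e_1+\dots+e_r$ defines a Higgs field with invariants $a$ on the bundle induced from $K_X$ by the sum of the fundamental coweights.

In every simple type, some $a_i$ is at most two. Let $z$ be a coordinate at $x$, and modify the bundle at $x$ by the $i$-th fundamental coweight. The local Higgs field becomes
$$az^{-a_i}e_0+ze_i+\sum_{j\ne0,i}e_j.$$
This is holomorphic. In both cases $a_i=1$ and $a_i=2$, (L2) gives $dp_{\Phi(x)}=0$.

Near a point where $a\ne0$, the field $\Phi$ can be conjugated into a Cartan subalgebra. Modifying the bundle there by a coweight keeps $\Phi$ holomorphic, and such modifications change the topological type by any prescribed element of $\pi_1(G^{\rm ad})$. So we can arrange that the type is $d$.

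At the resulting point of $M^\circ$, the last component of $dh$ takes values in the sections vanishing at $x$. Since $K_X^c$ has no base points, $dh$ is not onto. Hence $a\in\Delta$. ∎

**Proposition 8.** *If a biholomorphism $\widetilde M_{\rm Dol}\to\widetilde M'_{\rm Dol}$ carries $\xi$ to $\xi'$, then $X\cong X'$ and $\mathfrak g\cong\mathfrak g'$.*

*Proof.* By Lemma 1 and Stein factorization, all holomorphic functions on $\widetilde M_{\rm Dol}$ come from $B$. So the biholomorphism induces a $\mathbb C^*$-equivariant biholomorphism $\psi:B\to B'$ with $\psi(\Delta)=\Delta'$.

Its derivative at the unique fixed point $0$ identifies the weights of $B$ and $B'$, with multiplicities. In particular $c=c'$. The subspace $V$ is the fixed locus of the $c$-th roots of unity, so $\psi(V)=V'$. The restriction $\psi|_V$ is homogeneous of degree one, hence linear. It identifies $\Delta\cap V$ with $\Delta'\cap V'$.

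**The curve.** Suppose $(g,c)\ne(2,2)$. Then $K_X^c$ is very ample. The sections with a multiple zero form the cone over the dual variety of $X\subset\mathbb P(V^*)$. This cone is irreducible, and its general member has one double zero and otherwise simple zeros. By Lemma 7 it equals $\Delta\cap V$. Projective biduality recovers $X$.

Suppose $(g,c)=(2,2)$. The bicanonical map is a double cover of a conic in $\mathbb P(V^*)$, branched at six points. In $\mathbb P(V)$, the sections with a multiple zero form the dual conic together with the six lines dual to these points. A general member of each line has one double zero and two simple zeros.

By Lemma 7, the projectivization of $\Delta\cap V$ contains exactly these six lines. In particular it is reducible, which distinguishes this case from the previous one. The six points determine the conic through them and the double cover, so they determine $X$.

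**The Lie algebra.** We now know $g=g'$. The weight $k$ occurs in $B$ with multiplicity
$$(2k-1)(g-1)\cdot\#\{j:d_j=k\}.$$
So $\mathfrak g$ and $\mathfrak g'$ have the same degrees. It remains only to distinguish types $B_r$ and $C_r$ for $r\ge3$.

In these cases $\widetilde M=M$. By Lemma 1 and (F1), the second cohomology of the smooth locus of $M$ restricts to a line in $H^2(A,\mathbb R)$. Let $\Theta$ be the primitive ample integral class on this line. The integer
$$\chi=\Theta^n/n!$$
is preserved by the biholomorphism. By Deligne's global invariant cycle theorem, the line contains every monodromy-invariant class. In particular, it contains every polarization defined over a Zariski open subset of $B$.

We use the following description of the fibres [H2, H3, DP]. For $\mathrm{Sp}_{2r}$, the fibre is a torsor under the Prym variety $Q$ of a double cover $S\to\overline S$ with $4r(g-1)$ branch points, where $\overline S$ has genus
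$$b=1+r(2r-1)(g-1).$$
For either topological type of $\mathrm{SO}_{2r+1}$, the fibre is a torsor under the dual variety $Q^\vee$. Both descriptions hold in families.

Put $l=2r(g-1)-1$, so that $n=l+b$. The Prym polarization has type $(1^l,2^b)$, and its dual has type $(1^b,2^l)$ [BL]. Hence $\chi=2^b$ in type $C_r$.

The fibre for $\mathrm{Spin}_{2r+1}$ is a connected unramified cover of degree $2^{2g}$ of the fibre for $\mathrm{SO}_{2r+1}$. The pullback of the dual polarization has Euler characteristic $2^{l+2g}$. The Euler characteristic of a $k$-th multiple of an integral class is divisible by $k^n$, and $l+2g<n$. So this pullback is primitive. Therefore
$$
\log_2\chi=\begin{cases}1+r(2r-1)(g-1)&\text{in type }C_r,\\ 1+(2r+2)(g-1)&\text{in type }B_r.\end{cases}
$$
These values agree only for $r=2$, where $B_2=C_2$. ∎

**Proof of Theorem B.** Locally, $M^\circ$ is isometric to $\prod M_i^\circ$. By Proposition 2(2) and (R2), this is its de Rham decomposition. A local isometry therefore gives a bijection between the simple factors on the two sides, and local isometries between corresponding factors. Apply Theorem 6 and Proposition 8 to each pair. ∎

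## 6. The Deligne–Hitchin space

We recall the standard twistor correspondence [HKLR, BE]. The identification of $Z^\circ$ with an open subset of $\mathcal M_{\rm DH}$ is [S2, Theorem 4.2].

Let $\lambda:Z^\circ\to\mathbb P^1$ be the projection. For $U\subset M^\circ$ open, let $Z(U)$ be the union of the twistor lines over $U$; topologically it is $U\times\mathbb P^1$. One has $T_{\mathbb C}M^\circ=E\otimes H$, where $H$ is trivial and flat of rank two. The metric is the product of parallel symplectic forms on $E$ and $H$.

**(T1)** The bundle $\mathcal E=T_{Z^\circ/\mathbb P^1}\otimes\lambda^*\mathcal O(-1)$ is the pullback of $E$. Holomorphic sections over $Z(U)$ of its tensor bundles correspond to parallel sections over $U$ of the same tensor bundles of $E$. Moreover, $K_{Z^\circ}=\lambda^*\mathcal O(-2n-2)$.

**(T2)** The sections $L$ of $\lambda$ near $L_m$ form a complexification of the germ $(M^\circ,m)$, with tangent spaces
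$$H^0(L,\mathcal E)\otimes H^0(\mathbb P^1,\mathcal O(1)).$$
The complexified Levi-Civita connection is the product of the Ward connection on the first factor and the trivial connection on the second. It is determined by the holomorphic fibration $\lambda$ alone.

**Lemma 9.** *Let $U\subset M^\circ$ be a ball, and let $F:Z(U)\to Z'^\circ$ be a local biholomorphism. Then $\lambda'\circ F=\mu\circ\lambda$ for a Möbius transformation $\mu$.*

*Proof.* Comparing canonical bundles shows that $F^*\lambda'^*\mathcal O(1)\otimes\lambda^*\mathcal O(-1)$ has finite order. It is trivial because $Z(U)$ is simply connected.

The vertical derivative of a section of $\lambda^*\mathcal O(1)$ is a section of $\mathcal E^*$. It vanishes by (T1) and Proposition 2(2). So all sections of $\lambda^*\mathcal O(1)$ on $Z(U)$ come from $\mathbb P^1$. The two sections defining $\lambda'\circ F$ have no common zero, so they form a basis of $H^0(\mathbb P^1,\mathcal O(1))$. ∎

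**Proof of Theorem A.** A formal isomorphism along smooth rational curves with normal bundle $\mathcal O(1)^{\oplus 2n}$ converges, by the formal principle of Commichau–Grauert and Hirschowitz [CG, Hir]. So we have a biholomorphism of neighbourhoods taking $L_m$ to $L_{m'}$. It need not respect the real structures.

By Lemma 9 and (T2), it induces an isomorphism of the complexified germs that preserves the connections. Its derivative has the form
$$a=\alpha\otimes\beta:E_m\otimes H\to E'_{m'}\otimes H'.$$
It carries each $\nabla^kR$ to $\nabla^kR'$, as tensors of type $(1,k+3)$.

By (R2) and Proposition 2(2), $\alpha$ conjugates $\bigoplus\mathfrak{sp}(E_i)$ onto $\bigoplus\mathfrak{sp}(E'_j)$. So it matches the summands $E_i$ bijectively with the summands $E'_j$, and it preserves each symplectic form up to a scalar.

Restrict to a pair of corresponding factors. There $a^*\kappa'=\tau\kappa$ for some $\tau\in\mathbb C^*$. Contracting each curvature tensor with itself gives
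$$|\nabla^kR|^2(m)=\tau^{k+2}\,|\nabla^kR'|^2(m').$$
Both metrics are positive definite. Hence $\tau^{k+2}$ is a positive real number whenever $(\nabla^kR)_m\ne0$. Since $m$ is not exceptional, $\tau$ itself is a positive real number. Rescale $\kappa'$ on this factor so that $\tau=1$.

In real orthonormal bases, $a$ is now a complex orthogonal matrix. Write its polar decomposition as $a=ue^{iS}$, with $u$ real orthogonal and $S$ real skew-symmetric. The curvature tensors are real, so $\bar a$ also carries each $\nabla^kR$ to $\nabla^kR'$. Thus $\bar a^{-1}a=e^{2iS}$ fixes each $\nabla^kR$.

The operator induced by $iS$ on tensors is Hermitian, so it must annihilate each $\nabla^kR$. Consequently the real isometry $u$ carries each $\nabla^kR$ to $\nabla^kR'$. By (R1), the two factors are locally isometric. Theorem 6 and Proposition 8, applied to each pair of factors, give $(*)$. ∎

**Proof of Theorem C.** Let $F:\mathcal M_{\rm DH}\to\mathcal M'_{\rm DH}$ be biholomorphic. The set
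$$Y=Z^\circ\setminus F^{-1}(Z'^\circ)$$
is analytic of complex codimension at least two in $Z^\circ$. Its real dimension is at most $4n-2$, so its projection to $M^\circ$ is closed and has measure zero. Hence $Y$ misses $Z(U)$ for some ball $U$. By Lemma 9 and the identity theorem, $\lambda'F=\mu\lambda$ everywhere.

The fibres over $0$ and $\infty$ contain compact tori, and all other fibres are Stein. So $\mu$ preserves $\{0,\infty\}$. After possibly replacing $(X',d')$ by $(\overline{X'},-d')$, we have $\mu(\lambda)=t\lambda$ for some $t\in\mathbb C^*$. Then $F$ restricts to a biholomorphism
$$F_0:M_{\rm Dol}\to M'_{\rm Dol}.$$

Let $\eta,\eta'$ generate the $\mathbb C^*$-actions that rescale $\lambda$-connections. The vector field $F^*\eta'-\eta$ is vertical, and it extends across $Y$ by Hartogs' theorem. Its real and imaginary parts, taken with respect to the twistor real structure, restrict to real sections of the normal bundle of every twistor line. They therefore come from vector fields on $M^\circ$. These fields are holomorphic for every complex structure in the twistor family, so they vanish by Proposition 2(4). Thus $F_0$ carries $\xi$ to $\xi'$.

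The simple factors of $\mathfrak g'$ define projections of $T_{Z'^\circ/\mathbb P^1}$. Their pullbacks under $F$ also extend across $Y$. By (T1), they correspond to parallel idempotent endomorphisms of $E$. By Proposition 2(2), each is a sum of the projections defined by the simple factors of $\mathfrak g$. The same argument applies to $F^{-1}$. So $F_0$ matches the factor distributions bijectively.

Finally, $M^\circ$ and the smooth locus of $M_{\rm Dol}$ have the same fundamental group by (F1). Hence $F_0$ lifts to a biholomorphism
$$\prod_i\widetilde M_{i,\rm Dol}\longrightarrow\prod_j\widetilde M'_{j,\rm Dol}.$$
This lift matches the factor distributions on a dense open set, so each of its components depends on only one factor. It is therefore a product of biholomorphisms, each of which matches the generators of the circle actions. Proposition 8 gives $(*)$. ∎
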